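# A short proof of the relative commutator formula for unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat, Vavilov and Zhang proved that
$$[\mathrm{EU}(2n,I,\Gamma),\mathrm{GU}(2n,J,\Delta)]=[\mathrm{EU}(2n,I,\Gamma),\mathrm{EU}(2n,J,\Delta)]$$
for $n\ge3$ and any two form ideals of a quasi-finite form ring $(A,\Lambda)$. We give a short proof from the definitions. The formula follows, by taking one commutator, from normality of the absolute elementary group over a subring of $A^4$. Normality follows from one lemma on Eichler transvections, applied twice, and a partition of unity.

## 1. Introduction

Throughout, $n\ge3$, $(A,\Lambda)$ is a form ring, and $(I,\Gamma)$, $(J,\Delta)$ are form ideals. We write
$$G=\mathrm{GU}(2n,A,\Lambda),\qquad E=\mathrm{EU}(2n,A,\Lambda),$$
$$E_I=\mathrm{EU}(2n,I,\Gamma),\qquad E_J=\mathrm{EU}(2n,J,\Delta),\qquad G_J=\mathrm{GU}(2n,J,\Delta).$$
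The definitions are recalled in §2. An algebra over a commutative ring $R$ is *quasi-finite* if it is a directed union of subalgebras that are finitely generated $R$-modules.

**Theorem 1** (Hazrat–Vavilov–Zhang [HVZ1, Theorem 1]). *If $A$ is quasi-finite over a commutative ring $R$, then $[E_I,G_J]=[E_I,E_J]$.*

### Earlier results and proofs

Normality of $E$ in $G$, and the standard commutator formulae involving one form ideal, are due to Bak and Vavilov [BV]; see also Vaserstein and You [VY]. Habdank [Ha] proved Theorem 1 under a stability condition. For $\mathrm{GL}_n$ it is due to Vavilov–Stepanov [VS] and Hazrat–Zhang [HZ].

I know of two proofs in full generality, both in [HVZ1].

* The first (§§5–7 there) develops a relative conjugation calculus and a relative commutator calculus in localised groups, by case analysis on pairs of roots. It also uses surjective stability over semilocal rings.
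* The second (§§8–9 there) is shorter, but assumes the standard commutator formulae, which are the main theorem of [BV]. It adds lower and upper bounds for the levels of mixed commutator subgroups, and the three subgroup lemma.

The later strengthenings in [HVZ2] and [VZ] use Theorem 1 as an input. For Chevalley groups over commutative rings, Stepanov [St] derived the analogous formula from the standard ones by means of a generic element and a splitting principle. His argument uses the coordinate ring of a group scheme, and Bak's unitary groups need not be algebraic.

### What is new

The theorem is known; the contribution is the proof. It has two parts.

1. **A direct reduction to absolute normality (§4).** For an arbitrary form ring we construct a form ring $(B,\Theta)$ with $B\subseteq A^4$. We show that normality of $\mathrm{EU}(2n,B,\Theta)$ in $\mathrm{GU}(2n,B,\Theta)$ implies $[E_I,G_J]=[E_I,E_J]$. This replaces both relative calculi of the first proof. It also replaces the one-ideal formulae, the level bounds and the three subgroup lemma of the second.
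2. **A short proof of absolute normality (§3).** We reprove this theorem of [BV], so that no difficulty is left in a citation. A single coordinate-free lemma (Lemma 4) treats long and short roots together. No rings of fractions and no stability theorems occur.

The only outside results used are the Wedderburn–Artin theorem, Nakayama's lemma and Hilbert's basis theorem.

Several ideas are borrowed. The transvections of §2 and their identities are classical [Ba, BV]. Factoring a transvection and then patching is Suslin's method [Su], of which [BV] also uses a variant. The ring $B$ is a two-ideal version of Stein's double of a ring [Ste], and its use is close in spirit to the splitting principle in [St]. Detecting a commutator subgroup inside a fourth power (Lemma 8) is familiar from universal algebra [FM] and from Host–Kra cube groups [HK].

## 2. Definitions and five identities

We use the conventions of [HVZ1], including $[x,y]=xyx^{-1}y^{-1}$.

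The ring $A$ is associative with $1$. It has an involution $a\mapsto\bar a$ and a central element $\lambda$ with $\lambda\bar\lambda=1$. A *form parameter* is an additive subgroup $\Lambda$ such that
$$\{a-\lambda\bar a: a\in A\}\subseteq\Lambda\subseteq\{a: a=-\lambda\bar a\},\qquad c\Lambda\bar c\subseteq\Lambda\quad(c\in A).$$
A *form ideal* $(I,\Gamma)$ consists of an ideal $I=\bar I$ and an additive subgroup $\Gamma\subseteq I\cap\Lambda$. One requires that $\Gamma$ contain $\xi-\lambda\bar\xi$ and $\xi\Lambda\bar\xi$ for $\xi\in I$, and that $c\Gamma\bar c\subseteq\Gamma$ for $c\in A$.

Let $V=A^{2n}$ be the right module with basis $e_{\pm1},\dots,e_{\pm n}$. Put
$$f(u,v)=\sum_{i>0}\bar u_iv_{-i},\qquad h(u,v)=f(u,v)+\lambda\overline{f(v,u)},\qquad q(v)=f(v,v)+\Lambda .$$
We regard $q(v)$ as a coset in $A$. Then
$$h(ua,vb)=\bar a\,h(u,v)\,b,\qquad h(v,u)=\lambda\overline{h(u,v)},\qquad q(u+v)=q(u)+q(v)+h(u,v).\tag{1}$$
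If $a\in q(v)$, then $\bar cac\in q(vc)$ and $h(v,v)=a+\lambda\bar a$. Write $u\perp v$ if $h(u,v)=0$. Call $u$ *isotropic* if $0\in q(u)$; in that case $u\perp u$.

The group $G$ consists of the invertible matrices preserving $h$ and $q$. Its subgroup $G_J$ consists of those $g\equiv1\pmod J$ for which $f(gv,gv)-f(v,v)\in\Delta$ for all $v\in V$.

Let $\varepsilon_i$ be the sign of $i$, and let $e_{ij}$ be the matrix units. The group $E\le G$ is generated by the *short* and *long elementary transvections*
$$T_{ij}(c)=1+c\,e_{ij}-\lambda^{(\varepsilon_j-\varepsilon_i)/2}\,\bar c\,e_{-j,-i}\qquad(i\ne\pm j,\ c\in A),$$
$$L_i(a)=1-\lambda^{-(1+\varepsilon_i)/2}\,a\,e_{i,-i}\qquad(a\in\Lambda).$$
The group $E_I$ is the normal closure in $E$ of those with $c\in I$ and $a\in\Gamma$. Both $T_{ij}$ and $L_i$ are additive in their argument, and
$$[T_{ik}(b),T_{kj}(c)]=T_{ij}(bc)\qquad\text{if }|i|,|j|,|k|\text{ are distinct}.\tag{2}$$

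For $u,v\in V$ and $a\in A$, define a linear map
$$T(u,v,a)\,x=x+v\,h(u,x)-u\bar\lambda\big(h(v,x)+a\,h(u,x)\big).$$
Call $(u,v,a)$ *admissible* if $u$ is isotropic, $u\perp v$ and $a\in q(v)$. The corresponding maps are the Eichler–Siegel–Dickson transvections. Since $h(e_i,x)=\lambda^{(1-\varepsilon_i)/2}x_{-i}$, for $j\neq\pm i$ we have
$$T(e_i,e_jc,0)=T_{j,-i}\big(\lambda^{(1-\varepsilon_i)/2}c\big),\qquad T(e_i,0,a)=L_i(a),\qquad T(e_i,e_ic,0)=L_i(\bar c-\lambda c).\tag{3}$$

**Lemma 2.** *For all $u,v\in V$, $a,c\in A$ and $g\in G$,*
$$g\,T(u,v,a)\,g^{-1}=T(gu,gv,a),\tag{T1}$$
$$T(uc,v,a)=T(u,v\bar c,ca\bar c),\tag{T2}$$
$$T(u,v,0)=T(v,-u\bar\lambda,0).\tag{T3}$$
*If $(u,v,a)$ and $(u,v',a')$ are admissible, then*
$$T(u,v,a)\,T(u,v',a')=T\big(u,\,v+v',\,a+a'+h(v,v')\big).\tag{T4}$$
*If $(u,v,a)$ and $(w,v,a)$ are admissible and $u\perp w$, then*
$$T(u+w,v,a)=T(u,v,a)\,T(w,\,v+u\bar a,\,a).\tag{T5}$$
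*All triples in (T4) and (T5) are admissible.*

*Proof.* Admissibility follows from (1), and (T1)–(T3) are read off from the definition. Fix $x\in V$ and put $p=h(u,x)$, $r=h(v,x)$.

For (T4), the vector $y=T(u,v',a')x$ satisfies $h(u,y)=p$ and $h(v,y)=r+h(v,v')p$. Substituting these in $T(u,v,a)y$ gives the identity.

For (T5), put $p'=h(w,x)$ and $d=\bar\lambda(r+ap+ap')$. The vector
$$y=T(w,v+u\bar a,a)x=x+(v+u\bar a)p'-wd$$
satisfies $h(u,y)=p$ and $h(v,y)=r+(a+\lambda\bar a)p'$. Hence
$$T(u,v,a)y=y+vp-u(d+\bar ap')=x+v(p+p')-(u+w)d=T(u+w,v,a)x.\qquad\square$$

## 3. The elementary group is normal

In this section $K$ is a subring of the centre of $A$ that is fixed pointwise by the involution.

For an isotropic vector $u$, let $X(u)$ be the set of all $T(u,v,a)$ with $(u,v,a)$ admissible. Call $u$ **good** if it is isotropic and $X(u)\subseteq E$. By (T1),
$$gX(u)g^{-1}=X(gu)\qquad(g\in G).\tag{4}$$
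By (3), each generator of $E$ lies in some $X(e_i)$. So our aim is to show that the vectors $ge_i$ are good.

**Lemma 3.** *Each $e_i$ is good. If $u$ is good, then so are $\sigma u$ for $\sigma\in E$ and $ut$ for $t\in K$.*

*Proof.* If $(e_i,v,a)$ is admissible, then $v_{-i}=0$. By (T4), $T(e_i,v,a)$ is the product of the maps $T(e_i,e_jv_j,0)$, $j\ne-i$, and one map $T(e_i,0,a')$ with $a'\in\Lambda$. All of these lie in $E$ by (3).

The claim on $\sigma u$ follows from (4). Finally, $X(ut)\subseteq X(u)$ by (T2), since $h(u,vt)=h(ut,v)$. $\square$

**Lemma 4 (key lemma).** *Let $w,w'$ be good, with $s=h(w,w')\in K$. If $u$ is isotropic and orthogonal to $w$ and $w'$, then $us^2$ is good.*

*Proof.* We first show that two kinds of elements of $X(us)$ lie in $E$.

(a) For any $c\in A$, (T3) and (T2) give
$$T(us,wc,0)=T(w,-us\bar\lambda\bar c,0)\in X(w)\subseteq E.$$

(b) The element $T(w,u,0)\in E$ sends $w'$ to $us+w'$, so $us+w'$ is good. If $(us,v',a')$ is admissible and $v'\perp w'$, then (T5) gives
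$$T(us,v',a')\in X(us+w')\,X(w')^{-1}\subseteq E.$$

Now let $(us^2,v,a)$ be admissible. Then so is $(us,vs,s^2a)$, and by (T2) the two triples define the same map. Put $c=-\bar\lambda h(w',v)$ and $v'=vs+wc$. Since $h(w',w)=\lambda s$, we have $v'\perp w'$. By (T4),
$$T(us,vs,s^2a)\,T(us,wc,0)=T(us,v',a')$$
with $(us,v',a')$ admissible. By (a) and (b), the first factor lies in $E$. $\square$

**Lemma 5.** *If $u$ is isotropic and $s\in K\cap Au_1$, then $us^4$ is good.*

*Proof.* Write $s=bu_1$ and put
$$w=e_2s-e_{-1}\lambda\,\bar b\,\bar u_{-2},\qquad w'=e_{-2}s-e_{-1}\,\bar b\,\bar u_2 .$$
Both vectors are isotropic and orthogonal to $e_3$ and $e_{-3}$. Since $h(e_3,e_{-3})=1$, they are good by Lemma 4. Moreover,
$$h(w,u)=su_{-2}-u_{-2}bu_1=0,\qquad h(w',u)=\lambda(su_2-u_2bu_1)=0,\qquad h(w,w')=s^2.$$
Apply Lemma 4 again. $\square$

Call a vector *unimodular* if its coordinates generate $A$ as a left ideal. Invertible matrices preserve this property.

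**Lemma 6.** *Suppose $A$ is a finitely generated $K$-module. Let $u\in V$ be unimodular and let $\mathfrak m$ be a maximal ideal of $K$. Then there are $x\in Eu$ and $s\in K\setminus\mathfrak m$ with $s\in Ax_1$.*

*Proof.* Let $S$ be the quotient of the finite-dimensional algebra $A/\mathfrak mA$ by its Jacobson radical, and let $\pi:A\to S$ be the projection. By Wedderburn–Artin, $S$ is a finite product of matrix rings over division rings. Define the *rank* of an element of $S$ as the sum of the row ranks of its components.

If $a,b\in S$ and $b\notin Sa$, then $a+cb$ has larger rank than $a$ for some $c\in S$. Indeed, in some component a row of $b$ is outside the left span of the rows of $a$. The rows of $a$ in that component are then dependent, so one of them is a combination of the others. Add that row of $b$ to it.

Call $x\in Eu$ *maximal* if the rank of $\pi(x_1)$ is as large as possible. For $j\ne\pm1$, the map $T_{1j}(c)$ replaces $x_1$ by $x_1+cx_j$. So every maximal $x$ satisfies
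$$\pi(x_j)\in S\pi(x_1)\qquad\text{for all }j\ne-1.\tag{5}$$

Take a maximal $x$. The map $T_{-2,1}(c)$ fixes $x_1$ and adds $cx_1$ to $x_{-2}$, so by (5) we may assume that $\pi(x_{-2})=0$. The vector $y=T_{2,-1}(1)x$ has
$$y_1=x_1-\bar\lambda x_{-2},\qquad y_2=x_2+x_{-1}.$$
Thus $\pi(y_1)=\pi(x_1)$, and $y$ is maximal too. Applying (5) to $x_2$ and $y_2$ gives $\pi(x_{-1})\in S\pi(x_1)$. As $x$ is unimodular, $S\pi(x_1)=S$.

Left invertibility lifts modulo the radical, so $A=Ax_1+\mathfrak mA$. The finitely generated $K$-module $M=A/Ax_1$ therefore satisfies $M=\mathfrak mM$. By Nakayama's lemma, some $s\in1+\mathfrak m$ annihilates $M$. Then $s\in Ax_1$. $\square$

**Theorem 7.** *Suppose every finitely generated $K$-subalgebra of $A$ is a finitely generated $K$-module. Then $E$ is normal in $G$.*

*Proof.* Let $g\in G$ and let $\tau\in X(e_i)$ be an elementary transvection. We must show that $g\tau g^{-1}\in E$. Let $A'$ be the $K$-subalgebra generated by $\lambda$, the entries of $g,g^{-1},\tau$, and the images of all these under the involution. Passing to the form ring $(A',\Lambda\cap A')$, we may assume that $A$ is a finitely generated $K$-module.

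By (4), it suffices to show that the isotropic unimodular vector $u=ge_i$ is good. By Lemmas 6, 5 and 3, for each maximal ideal $\mathfrak m$ of $K$ there is $s\in K\setminus\mathfrak m$ with $us^4$ good. So the set $\{t\in K: ut\text{ is good}\}$ lies in no maximal ideal. It is closed under multiplication by $K$, by Lemma 3. Hence $1=t_1+\dots+t_k$ with every $ut_j$ good.

Let $(u,v,a)$ be admissible. The vectors $ut_j$ are orthogonal to each other and to $v$. Repeated use of (T5) gives
$$T(u,v,a)\in X(ut_1)\cdots X(ut_k)\subseteq E.\qquad\square$$

## 4. Four copies of the ring

Let $H\le E^4$ be generated by the three subgroups
$$D=\{(\sigma,\sigma,\sigma,\sigma):\sigma\in E\},\qquad P=\{(1,x,1,x):x\in E_I\},\qquad Q=\{(1,1,y,y):y\in E_J\}.$$

**Lemma 8.** *If $(1,1,1,z)\in H$, then $z\in[E_I,E_J]$.*

*Proof.* Work modulo the normal subgroup $[E_I,E_J]$ of $E$ in each coordinate. Then $P$ and $Q$ commute, and $D$ normalises both. So every element of $H$ takes the form $(\sigma,\sigma x,\sigma y,\sigma xy)$. If the first three coordinates are trivial, so is the fourth. $\square$

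We now show that $H$ is itself an absolute elementary group. Give the product ring $A^4$ the componentwise involution, embed $A$ diagonally, and put
$$\alpha=(0,1,0,1),\qquad\beta=(0,0,1,1).$$
Let $B$ be the subring generated by $A\cup I\alpha\cup J\beta$. It is stable under the involution. Let $\Theta$ be the additive group generated by the elements
$$b-\lambda\bar b\quad\text{and}\quad b\gamma\bar b\qquad(b\in B,\ \ \gamma\in\Lambda\cup\Gamma\alpha\cup\Delta\beta).$$
Each of these elements $\theta$ satisfies $\theta=-\lambda\bar\theta$, and $c\theta\bar c$ is again one of them for $c\in B$. So $\Theta$ is a form parameter on $B$. We view matrices over $B$ as quadruples of matrices over $A$.

**Lemma 9.** $H=\mathrm{EU}(2n,B,\Theta)$.

*Proof.* Consider the elementary transvections
$$T_{ij}(c),\quad c\in A\cup I\alpha\cup J\beta,\qquad\qquad L_i(\gamma),\quad\gamma\in\Lambda\cup\Gamma\alpha\cup\Delta\beta .$$
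They lie in $D\cup P\cup Q$, and their $D$-conjugates generate $D$, $P$ and $Q$. Since $D$ is generated by some of them, they generate $H$. In particular $H\le\mathrm{EU}(2n,B,\Theta)$.

Conversely, the set of $b\in B$ such that $T_{ij}(b)\in H$ for all $i\neq\pm j$ is a subring, by additivity and (2). It contains the generators of $B$. So $H$ contains all short elementary transvections over $B$.

For the long ones, fix $i$ and choose $j>0$ with $j\ne|i|$. Let $b\in B$ and $\gamma\in\Lambda\cup\Gamma\alpha\cup\Delta\beta$. By (T4) and (3),
$$L_i(b-\lambda\bar b)=[T(e_i,e_j,0),\,T(e_i,e_{-j}b,0)]\in H.$$
By (T1), and then by (T5), (T2) and (T4),
$$T_{ij}(b)\,L_j(\gamma)\,T_{ij}(b)^{-1}=T(e_ib+e_j,0,\gamma)=L_i(b\gamma\bar b)\;T(e_j,e_ib\bar\gamma,0)\;L_j(\gamma).$$
The left side and the last two factors lie in $H$, so $L_i(b\gamma\bar b)\in H$. By additivity, $L_i(\Theta)\subseteq H$. $\square$

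**Proposition 10.** *Let $(A,\Lambda)$ be any form ring. If $\mathrm{EU}(2n,B,\Theta)$ is normal in $\mathrm{GU}(2n,B,\Theta)$, then $[E_I,G_J]=[E_I,E_J]$.*

*Proof.* Let $x\in E_I$ and $g\in G_J$. The matrix $\hat g=(1,1,g,g)=1+(g-1)\beta$ and its inverse have entries in $B$, and $\hat g$ preserves $h$. Its columns are isotropic, because
$$f(\hat ge_i,\hat ge_i)=f(ge_i,ge_i)\,\beta\in\Delta\beta\subseteq\Theta .$$
Expanding a vector in the basis and using (1), we see that $\hat g$ preserves $q$. Thus $\hat g\in\mathrm{GU}(2n,B,\Theta)$, and by Lemma 9 it normalises $H$. Therefore
$$(1,1,1,[x,g])=\big[(1,x,1,x),\,(1,1,g,g)\big]\in H.$$
By Lemma 8, $[x,g]\in[E_I,E_J]$.

The opposite inclusion follows from the standard fact that $E_J\le G_J$, which we check for completeness. By (3) and (T1), $E_J$ is generated by elements of $G$ of the form $T(u,vc,a)$, where $u,v$ are isotropic, $u\perp v$, $c\in J$ and $a\in\Delta$. Such a map sends $w\in V$ to $w+z$, where
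$$z=vcp-u\bar\lambda(\bar cr+ap),\qquad p=h(u,w),\quad r=h(v,w).$$
It is therefore congruent to $1$ modulo $J$. Whenever $y'$ has coordinates in $J$, we have
$$f(y+y',y+y')\equiv f(y,y)+f(y',y')+h(y,y')\pmod\Delta .$$
Applied to the two summands of $z$, this gives $f(z,z)\in\Delta$, since $\bar\xi\Lambda\xi\subseteq\Delta$ for $\xi\in J$. Applied to $w+z$, it then gives
$$f(w+z,w+z)-f(w,w)\equiv h(w,z)=(\lambda\bar rcp-\bar p\,\bar c\,r)-\bar pap\equiv0\pmod\Delta.\qquad\square$$

**Proof of Theorem 1.** Let $K$ be the ring of central elements of $A$ fixed by the involution. By Proposition 10, it suffices to check the hypothesis of Theorem 7 for the $K$-algebra $B$.

Let $b_1,\dots,b_m\in B$. By quasi-finiteness, their components lie in a subalgebra $\sum_{i=1}^l Rx_i$ of $A$ with $x_1=1$. Express these components and all products $x_ix_j$ as $R$-linear combinations of the $x_i$. Let $c_1,\dots,c_r$ be the images in $A$ of the coefficients used; they are central.

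The subring $K_0\subseteq K$ generated by all $c_k+\bar c_k$ and $c_k\bar c_k$ is Noetherian, by Hilbert's basis theorem. Each $c_k$ is a root of $t^2-(c_k+\bar c_k)t+c_k\bar c_k$. So the subring $A_0=\sum_iK_0[c_1,\dots,c_r]\,x_i$ is a finitely generated $K_0$-module.

The $K_0$-algebra generated by $b_1,\dots,b_m$ is a submodule of $A_0^4$, hence also a finitely generated $K_0$-module. Its $K$-span is the $K$-algebra generated by $b_1,\dots,b_m$, which is therefore a finitely generated $K$-module. $\square$

## References

[Ba] H. Bass, *Unitary algebraic K-theory*, in: Algebraic K-theory III, Lecture Notes in Math. 343, Springer, 1973, 57–265.

[BV] A. Bak, N. Vavilov, *Structure of hyperbolic unitary groups I: Elementary subgroups*, Algebra Colloq. 7 (2000), 159–196.

[FM] R. Freese, R. McKenzie, *Commutator Theory for Congruence Modular Varieties*, London Math. Soc. Lecture Note Ser. 125, Cambridge Univ. Press, 1987.

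[Ha] G. Habdank, *A classification of subgroups of Λ-quadratic groups normalized by relative elementary groups*, Adv. Math. 110 (1995).

[HK] B. Host, B. Kra, *Parallelepipeds, nilpotent groups, and Gowers norms*, arXiv:math/0606004.

[HVZ1] R. Hazrat, N. Vavilov, Z. Zhang, *Relative unitary commutator calculus, and applications*, J. Algebra 343 (2011); arXiv:0911.5510.

[HVZ2] R. Hazrat, N. Vavilov, Z. Zhang, *Multiple commutator formulas for unitary groups*, arXiv:1205.6866.

[HZ] R. Hazrat, Z. Zhang, *Generalized commutator formulas*, Comm. Algebra 39 (2011).

[St] A. Stepanov, *Structure of Chevalley groups over rings via universal localization*, J. Algebra 450 (2016); arXiv:1303.6082.

[Ste] M. R. Stein, *Relativizing functors on rings and algebraic K-theory*, J. Algebra 19 (1971), 140–152.

[Su] A. A. Suslin, *On the structure of the special linear group over polynomial rings*, Math. USSR Izv. 11 (1977), 221–238.

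[VS] N. Vavilov, A. Stepanov, *Standard commutator formula*, Vestnik St. Petersburg Univ. Math. 41 (2008); *Standard commutator formula, revisited*, ibid. 43 (2010).

[VY] L. Vaserstein, H. You, *Normal subgroups of classical groups over rings*, J. Pure Appl. Algebra 105 (1995).

[VZ] N. Vavilov, Z. Zhang, *Commutators of relative and unrelative elementary unitary groups*, Algebra i Analiz 34:1 (2022), 61–104; arXiv:2004.00576.
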